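\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\height}{height}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{On the regularity of generalized binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a combinatorial formula for the regularity of the generalized binomial edge ideal, with any number of rows, of a graph with no induced house, hole, domino or sun. This class contains the closed, interval, strongly chordal and distance-hereditary graphs. For two rows and closed graphs we recover the theorem of Ene and Zarojanu. The formula is a lower bound for every graph, and none of the four exclusions can be dropped.
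\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a simple graph on $V=[n]$, let $m\geq 2$, and let $S=K[x_{aj}: a\in[m],\ j\in V]$ be a polynomial ring over a field $K$. The {\em generalized binomial edge ideal} $J_{m,G}\subset S$, defined by Rauh \cite{R}, is generated by the $2$-minors of $(x_{aj})$ whose two columns form an edge of $G$. For $m=2$ it is the binomial edge ideal $J_G$ of \cite{HHHKR,Oh}.

Matsuda and Murai \cite{MM} bounded $\reg(S/J_G)$ from below by the length of a longest induced path. Ene and Zarojanu \cite{EZ} proved that connected closed graphs attain this bound, both for $J_G$ and for its initial ideal. Exact values have since been found for Cohen--Macaulay bipartite graphs \cite{JK1}, strongly interval graphs \cite{RSK} and cographs \cite{KK}. For block graphs, Herzog and Rinaldo \cite{HR} gave a lower bound in terms of cut vertices, Mascia and Rinaldo \cite{MR} an algorithm, and LaClair \cite{L} a formula in terms of systems of paths.

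Less is known for $m\geq 3$. The regularity has been computed for $m\geq n$ and for some block graphs \cite{Ku}, for complete multipartite and some bipartite graphs \cite{SZ1,SZ2}, and for certain joins \cite{KSZ}; see the survey \cite{JK2}. To our knowledge, no formula was available for closed graphs or for trees.

Write $c(H)$ for the number of connected components of a graph $H$, and $\kappa_H(C)$ for the number of cut vertices of $H$ lying in a set $C$. We say that $D\subset V(H)$ {\em splits} $H$ if
\[
c(H-D')=c(H)+|D'|\quad\text{for every } D'\subset D.
\]
We define
\[
\rho_m(G)=\max_{H,D}\ \sum_{C}\big(\min\{|C|,\ m+\kappa_H(C)\}-1\big),
\]
where $H$ is an induced subgraph of $G$, the possibly empty set $D$ splits $H$, and $C$ runs over the components of $H-D$.

Theorem~\ref{main} states that $\reg(S/J_{m,G})\geq\rho_m(G)$ for every graph, with equality if $G$ has no induced house, hole, domino or sun. This extends the theorem of \cite{EZ} to any number of rows, and to a class that contains all the classes named in the second paragraph as well as all distance-hereditary graphs. In particular, the graph need not be chordal.

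For $m=2$ the set $D$ is unnecessary, and the formula counts cut vertices and components (Corollary~\ref{two}). For $m\geq3$ it is needed even for closed graphs (Example~\ref{bridge}). We also find all graphs with $\reg(S/J_{m,G})=n-1$ (Corollary~\ref{top}), which answers a question in \cite[Section 3]{JK2}.

We do not characterize all graphs with $\reg(S/J_{m,G})=\rho_m(G)$. However, Example~\ref{sharp} shows that equality can fail as soon as any one of the four exclusions is dropped. It fails for some chordal graphs, some weakly closed graphs and some chordal bipartite graphs.

\section{Preliminaries}

We collect here the graph-theoretic and homological tools for the next section. We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$.

\subsection{HHDS-free graphs}
For a set $Y$ of vertices, $N(Y)$ is the set of vertices outside $Y$ with a neighbor in $Y$, and $N[Y]=Y\cup N(Y)$. We call $Y$ connected if it is nonempty and $G[Y]$ is connected. A set $M$ is a {\em module} if each vertex of $N(M)$ is adjacent to all of $M$. A vertex is {\em simplicial} if its neighbors form a clique, and {\em semi-simplicial} if it is not an inner vertex of an induced path on four vertices.

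A {\em hole} is a cycle of length at least $5$. The {\em house} is the complement of the path on five vertices, and the {\em domino} is the $2\times3$ grid. For $k\geq3$, the {\em $k$-sun} consists of a clique $u_1,\dots,u_k$ and an independent set $w_1,\dots,w_k$, with $N(w_j)=\{u_j,u_{j+1}\}$ and indices modulo $k$. A graph is {\em HHDS-free} if none of these graphs is an induced subgraph of it.

Strongly chordal graphs are HHDS-free \cite{F}, hence so are interval graphs and closed graphs. Distance-hereditary graphs are HHDS-free \cite{BM}, hence so are block graphs and cographs.

The square $Q^2$ of a graph $Q$ joins two vertices when their distance in $Q$ is at most $2$. We use two known results.

\begin{Theorem}\label{known}
Let $Q$ be a connected HHDS-free graph with at least two vertices.
\begin{enumerate}
\item[(a)] {\rm(\cite{BDN})} The graph $Q^2$ is chordal. Every maximal clique of $Q^2$ is a disjoint union of nonempty sets $Y_1,Y_2$ such that each vertex of $Y_1$ is adjacent in $Q$ to each vertex of $Y_2$.
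\item[(b)] {\rm(\cite{JO})} For every vertex $z$, some vertex at maximum distance from $z$ is semi-simplicial.
\end{enumerate}
\end{Theorem}

In the language of \cite{BDN}, HHDS-free graphs are homogeneously orderable, and (a) is the characterization of that property. In (b) one takes the last vertex visited by a lexicographic breadth-first search started at $z$.

\begin{Lemma}\label{structure}
Let $Q$ be an HHDS-free graph with at least two vertices.
\begin{enumerate}
\item[(a)] If $u$ is semi-simplicial but not simplicial, there is a module $M$ with $|M|\geq2$ and $M\subset N(u)\subset N[M]$.
\item[(b)] There are distinct vertices $u,v$ with $N(u)\subset N[v]$.
\item[(c)] If $Q$ is connected, there are a semi-simplicial vertex $u$ and a neighbor $y$ of $u$ such that $N[\{u,y\}]$ contains every vertex at distance at most $2$ from $u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $M$ be a component with at least two vertices of the complement of $Q[N(u)]$. Each vertex of $N[u]\setminus M$ is adjacent to all of $M$. If $M$ is not a module, some $z\notin N[u]$ is adjacent to $a$ but not to $b$, for two nonadjacent $a,b\in M$. Then $z,a,u,b$ is an induced path, a contradiction.

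(b) This is clear if $Q$ has a simplicial vertex. Otherwise Theorem~\ref{known}(b) and part (a) give a proper module $M$ with $|M|\geq2$. By induction $Q[M]$ has such a pair, and the same pair works in $Q$.

(c) It suffices to find a semi-simplicial $u$ that lies in only one maximal clique $Y$ of $Q^2$. Indeed, we then write $Y=Y_1\cup Y_2$ as in Theorem~\ref{known}(a) with $u\in Y_1$, and take any $y\in Y_2$. If $Q^2$ is complete, any semi-simplicial vertex will do.

Otherwise let $Y$ be a leaf of a clique tree of $Q^2$, and let $Y'$ be its neighbor. Put $Z=Y\setminus Y'$ and pick $z\in Y'\setminus Y$. The vertices of $Z$ lie in no maximal clique other than $Y$, so their distance from $z$ is at least $3$. Let $Q'$ be induced on $Z$ and the vertices at distance at most $2$ from $z$. Then $Q'$ contains $Y$, and it is connected because $N(Z)\subset Y'$. By Theorem~\ref{known}(b), some $u\in Z$ is semi-simplicial in $Q'$. An induced path of $Q$ on four vertices with inner vertex $u$ would lie in $Y$. Hence $u$ is semi-simplicial in $Q$.
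\end{proof}

\subsection{Partitions, prime ideals and homology}
A {\em triple} $(G,T,\pi)$ consists of a graph $G$ on $V$, a set $T\subset V$, and a partition $\pi$ of $T$ into nonempty parts. The vertices of $T$ are {\em terminals}, and those of $W=V\setminus T$ are {\em optional}.

Let $P_{T,\pi}\subset S$ be generated by the variables in the columns $W$ and by the $2$-minors whose columns lie in a common part of $\pi$. The ring $S/P_{T,\pi}$ is a tensor product of generic determinantal rings. It is a Cohen--Macaulay domain of regularity
\[
\omega(\pi)=\sum_{B\in\pi}\big(\min\{m,|B|\}-1\big);
\]
see \cite[Proposition 3.3]{Ku}. Distinct pairs $(T,\pi)$ give distinct primes.

For $U\subset W$, let $\pi(T,U)$ be the partition of $T$ induced by the components of $G[T\cup U]$. It becomes coarser as $U$ grows. Therefore the family
\[
\F(G,T,\pi)=\{U\subset W:\ \pi(T,U)=\pi\}
\]
is {\em convex}: it contains every set lying between two of its members.

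A convex family $\F$ has a chain complex over $K$. It has one basis element $[U]$ of degree $|U|$ for each $U\in\F$, and the simplicial boundary map, in which sets outside $\F$ are read as zero. Let $h_i(\F)$ be the dimension of its $i$th homology, and put $h_i(G,T,\pi)=h_i(\F(G,T,\pi))$.

A subfamily $\F'$ that is closed under taking subsets within $\F$ gives a subcomplex, and the quotient is the complex of $\F\setminus\F'$. We call $\F$ a {\em cone with apex $x$} if $U-x\in\F\Leftrightarrow U+x\in\F$ for all $U$. A cone has zero homology.

\section{Regularity}

Let $<$ be the lexicographic order with $x_{11}>x_{12}>\dots>x_{mn}$.

\begin{Theorem}\label{main}
For every graph $G$ and every $m\geq2$,
\[
\reg(S/J_{m,G})=\reg(S/\ini_<(J_{m,G}))\geq\rho_m(G).
\]
Equality holds if $G$ is HHDS-free. In that case the regularity does not depend on $K$.
\end{Theorem}

The proof rests on three propositions. The first is a variant, for $m$ rows, of the Hochster type formula of \`Alvarez Montaner \cite{AM}. Its degeneration argument is that of \cite{ABZ}. The resolution we use is modeled on the short exact sequence of Ohtani \cite{Oh} and Kumar \cite{Ku}.

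\begin{Proposition}\label{hochster}
For every graph $G$,
\[
\reg(S/J_{m,G})=\max\{\,i+\omega(\pi):\ h_i(G,T,\pi)\neq0\,\},
\]
where the maximum is over all $T$, $\pi$ and $i$.
\end{Proposition}

\begin{proof}
Put $J=J_{m,G}$. For disjoint $T,U\subset V$ let $R(T,U)=S/P_{T,\pi(T,U)}$, and let $L^i=\bigoplus_{|U|=i}R(T,U)$, the sum being over all such pairs. For $v\notin U$ there is a natural surjection $R(T,U)\to R(T-v,U+v)$. Give it the sign $(-1)^{|\{u\in U:\,u<v\}|}$, multiplied by $-1$ if $v\in T$. With these maps and the natural map $S/J\to L^0$ we obtain a complex
\begin{equation}\label{res}
0\to S/J\to L^0\to L^1\to\dots\to L^n\to0.
\end{equation}

We show that \eqref{res} is exact. Grade $S$ by columns, and fix $\alpha\in\mathbb N^n$ with support $A$. The space $R(T,U)_\alpha$ is zero unless $A\subset T$. If $A\subset T$, it depends only on the partition of $A$ induced by the components of $G[T\cup U]$.

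Filter $L^\bullet_\alpha$ by $|T\cup U|$. The associated graded complex has one summand for each $Y=T\cup U\supset A$. This summand is $R(Y,\emptyset)_\alpha$ tensored with the cochain complex of all subsets of $Y\setminus A$, so it is acyclic unless $Y=A$. Hence the projection $L^\bullet_\alpha\to R(A,\emptyset)_\alpha$ is a quasi-isomorphism.

It remains to see that $(S/J)_\alpha\to R(A,\emptyset)_\alpha$ is bijective. Take a monomial of degree $\alpha$ and a path in $G[A]$, and choose one factor of the monomial in each column of the path. Modulo $J$ we may exchange the row indices of consecutive chosen factors, and hence permute them arbitrarily. So $J_\alpha$ contains all multiples of degree $\alpha$ of the minors whose columns lie in one component of $G[A]$. This proves exactness.

The resolution \eqref{res} gives a spectral sequence of graded $S$-modules
\[
E_1^{-i,q}=\Ext^q_S(L^i,S)\ \Longrightarrow\ \Ext_S^{q-i}(S/J,S).
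\]
The module $\Ext^q_S(S/P_{T,\pi},S)$ vanishes unless $q=\height P_{T,\pi}$. In that case it is a shift of the canonical module, and its only associated prime is $P_{T,\pi}$. Nested primes of equal height coincide. So $d_1$ involves only the maps $R(T,U)\to R(T,U+v)$ with $\pi(T,U)=\pi(T,U+v)$, and
\[
E_2^{-i,q}\cong\bigoplus_{\height P_{T,\pi}=q}\Ext^q_S(S/P_{T,\pi},S)^{\,h_i(G,T,\pi)}.
\]
Inductively, $d_r=0$ for $r\geq2$. Indeed, $d_r$ maps a module supported in codimension $q$ to a module whose associated primes have height $q-r+1<q$. Thus $E_2=E_\infty$. The statement follows from the equality $\reg M=\max\{-k-d:\ \Ext^k_S(M,S)_d\neq0\}$.
\end{proof}

\begin{Proposition}\label{lower}
For every graph $G$ we have $\reg(S/J_{m,G})\geq\rho_m(G)$.
\end{Proposition}

\begin{proof}
The regularity does not increase on passing to an induced subgraph \cite[Proposition 8]{SK}, and it is additive over components. So it suffices to treat a pair $(H,D)$ with $H=G$ connected.

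Let $C_1,\dots,C_k$ be the components of $G-D$, so that $k=|D|+1$. Since $D$ splits $G$, each $d\in D$ has neighbors in exactly two of them. Regard $d$ as an edge between these two. There is no cycle of $p$ such edges, because restoring the corresponding $p$ vertices would lower the number of components by only $p-1$. So we obtain a tree. Choose the numbering so that $D=\{d_2,\dots,d_k\}$ and $d_j$ joins $C_j$ to some $C_l$ with $l<j$.

Let $B_j$ be the set of non-cut vertices of $G$ in $C_j$. If there are none, let $B_j$ consist of one vertex of $C_j$. Put $T=\bigcup_j B_j$, $\pi=\{B_1,\dots,B_k\}$ and $U=W\setminus D$. Then $U$ is a maximal member of $\F=\F(G,T,\pi)$, and
\[
|U|+\omega(\pi)=\sum_j\big(\min\{|C_j|,\ m+\kappa_G(C_j)\}-1\big).
\]
By Proposition~\ref{hochster}, it is enough to show that $h_{|U|}(\F)\neq0$.

Say that $w\in W$ separates a set if the set meets two components of $G-w$. Every $w\in W$ is a cut vertex, and each component of $G-w$ contains a non-cut vertex of $G$. So $w$ separates $T$. Let $W_1$ be the set of those $w$ which separate some $B_j$. For $j\geq2$, let $W_j$ be the set of those $w\notin W_1$ for which $j$ is the least index such that $w$ separates $B_1\cup\dots\cup B_j$. Then $W$ is the disjoint union of $W_1,\dots,W_k$. For $j\geq2$ we have $W_j\cap D=\{d_j\}$, and deleting any vertex of $W_j$ disconnects $B_j$ from $B_1\cup\dots\cup B_{j-1}$.

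In the chain complex of the full simplex on $W$, consider
\[
\zeta=[W_1]\wedge\partial[W_2]\wedge\dots\wedge\partial[W_k].
\]
Every set $X$ occurring in $\zeta$ misses a vertex of each $W_j$ with $j\geq2$, so $\pi(T,X)$ refines $\pi$. Every set occurring in $\partial\zeta$ also misses a vertex of $W_1$, so its partition strictly refines $\pi$. Hence $\zeta$ defines a cycle in the complex of $\F$. The coefficient of $[U]$ in it is $\pm1$. As $U$ is maximal in $\F$, this cycle is not a boundary.
\end{proof}

For the upper bound we attach an induced subgraph to each nonzero homology group. A {\em model} of $(G,T,\pi)$ is a pair $(U,D)$ of disjoint subsets of $W$ such that, with $H=G[T\cup U\cup D]$:
\begin{enumerate}
\item[(M1)] $U\in\F(G,T,\pi)$, and every component of $G[T\cup U]$ meets $T$;
\item[(M2)] every vertex of $U$ is a cut vertex of $H$;
\item[(M3)] $D$ splits $H$.
\end{enumerate}
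The vertices of $D$ are produced by the following lemma.

\begin{Lemma}\label{merge}
Let $A$ be a connected part of $\pi$ with $N(A)=\{u\}$, where $u\in W$. Suppose that $N(u)\setminus A$ is a clique, or is contained in $N[v]$ for some $v\in T\setminus A$. For a part $B\neq A$, let $\pi_B$ be obtained from $\pi$ by replacing $A$ and $B$ with $A\cup B\cup\{u\}$. Then
\[
h_i(G,T,\pi)=\sum_{B\neq A}h_i(G,T+u,\pi_B).
\]
If $(U,D)$ is a model of $(G,T+u,\pi_B)$, then $(U,D+u)$ is a model of $(G,T,\pi)$.
\end{Lemma}

\begin{proof}
For $X\subset W-u$, the set $A$ is a component of $G[T\cup X]$. By hypothesis, $u$ has neighbors in at most one other component. Call that component $C_X$, and put $C_X=\emptyset$ if there is none.

Let $\F'$ consist of the members $U$ of $\F=\F(G,T,\pi)$ with $C_{U-u}\cap T=\emptyset$. This family is closed under taking subsets within $\F$. It is a cone with apex $u$, and it contains every member of $\F$ that contains $u$. For $X\in\F\setminus\F'$, the set $C_X\cap T$ is a part $B\neq A$. The sets $X$ with a given $B$ are exactly the members of $\F(G,T+u,\pi_B)$, and sets with different $B$ are incomparable. This proves the formula.

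Now let $(U,D)$ be a model of $(G,T+u,\pi_B)$. The graph $H$ is the same for $(U,D)$ and for $(U,D+u)$, so (M2) is preserved. If $U\subset X\subset U\cup D$, then $C_X\supset B$. So deleting $u$ from $G[(T+u)\cup X]$ divides exactly one component, into $A$ and $C_X$. This gives (M1) and (M3).
\end{proof}

\begin{Proposition}\label{upper}
If $G$ is HHDS-free and $h_i(G,T,\pi)\neq0$, then $(G,T,\pi)$ has a model $(U,D)$ with $|U|=i$.
\end{Proposition}

\begin{proof}
Choose a counterexample with $|V|+|W|$ minimal, and put $\F=\F(G,T,\pi)$. Then $\F\neq\emptyset$. Also $W\neq\emptyset$, since otherwise $(\emptyset,\emptyset)$ is a model.

\medskip
{\em Step 1: deleting and fixing optional vertices.} A model of $(G-Z,T,\pi)$ is a model of $(G,T,\pi)$. So by minimality
\begin{equation}\label{del}
h_i(G-Z,T,\pi)=0\quad\text{for } \emptyset\neq Z\subset W.
\end{equation}
For $v\in W$ let $\F_v=\{U\in\F: v\in U\}$. The long exact sequence and \eqref{del} give $h_i(\F_v)\neq0$. In particular $\F_v\neq\emptyset$, so all terminal neighbors of $v$ lie in one part.

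If $v$ has a terminal neighbor, let $\pi^v$ be obtained by adding $v$ to that part. The map $U\mapsto U-v$ identifies $\F_v$ with $\F(G,T+v,\pi^v)$. Hence $h_{i-1}(G,T+v,\pi^v)\neq0$, and by minimality this triple has a model $(U,D)$ with $|U|=i-1$. Moreover,
\begin{equation}\label{notcut}
\text{$v$ is not a cut vertex of the graph $H$ of any such model,}
\end{equation}
for otherwise $(U+v,D)$ would be a model of $(G,T,\pi)$.

\medskip
{\em Step 2: let $Y$ be a connected set with at most one optional vertex, and let $x\notin Y$ satisfy $N(x)\subset N[Y]$. Then $x$ is a terminal. If $Y\subset T$, then $x$ has no neighbor in $Y$.}

Suppose that $x$ is optional. If $Y\subset T$, then $\F$ is a cone with apex $x$. If $Y\setminus T=\{y\}$, then $\F_y$ is a cone with apex $x$. Both are impossible.

Now suppose that $Y\subset T$ and that the terminal $x$ has a neighbor in $Y$. For every $X\subset W$, adding $x$ to $G[(T-x)\cup X]$ only enlarges the component containing $Y$. So removing $x$ from $G$, from $T$ and from its part changes neither $\F$ nor the models. This contradicts minimality.

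\medskip
{\em Step 3: marked vertices.} Call $v\in W$ {\em marked} if $N(A)=\{v\}$ for some component $A$ of $G[T]$. Such an $A$ is a whole part of $\pi$. Otherwise, in any model of $(G,T+v,\pi^v)$, the vertex $v$ would separate $A$ from the rest of its part, contrary to \eqref{notcut}. By Step 1, $A$ contains all terminal neighbors of $v$. So it is unique, and we denote it by $A_v$.

Let $G^*$ be obtained from $G$ by deleting all the sets $A_v$. In $G^*$, a marked vertex has no terminal neighbor. Every other vertex of $G^*$ has the same neighbors as in $G$.

\medskip
{\em Step 4: let $u$ be marked. Then $u$ is not simplicial in $G^*$, and no terminal or marked vertex $v\neq u$ of $G^*$ satisfies $N_{G^*}(u)\subset N[v]$.}

If $u$ is simplicial in $G^*$, or if such a $v$ is a terminal, then Lemma~\ref{merge} applies with $A=A_u$. Together with minimality it gives a model of $(G,T,\pi)$ with $|U|=i$, a contradiction.

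If $v$ is marked, apply Lemma~\ref{merge} to $(G,T+v,\pi^v)$ instead. We obtain a model of this triple with $|U|=i-1$ and $u\in D$. In its graph $H$, the vertex $u$ has a neighbor $z\notin A_u$, and $z\in N[v]$. So $v$ has a neighbor in $H$ outside $A_v$, namely $u$ if $z=v$, and $z$ otherwise. Then $v$ is a cut vertex of $H$, contrary to \eqref{notcut}.

\medskip
Fix a component $Q$ of $G^*$ that meets $W$. It has at least two vertices. Indeed, a marked vertex is not isolated in $G^*$ by Step 4, and an optional vertex isolated in $G$ would make $\F$ a cone.

\medskip
{\em Step 5: every module $M$ of $Q$ with $2\leq|M|<|Q|$ consists of terminals.}

Put $N=N_Q(M)$, which is nonempty. Suppose that $M$ contains an unmarked optional vertex $x$. For all $x'\in M-x$ and $y\in N$, the set $\{x',y\}$ is connected and
\[
N(x)\subset M\cup N\subset N[\{x',y\}].
\]
By Step 2, both $x'$ and $y$ are optional. Thus $M\cup N\subset W$. The same inclusion shows that the members of $\F$ meeting both $M-x$ and $N$ form a cone with apex $x$. The remaining members form $\F_1\cup\F_2$, where
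\[
\F_1=\F(G-N,T,\pi),\qquad \F_2=\F(G-(M-x),T,\pi).
\]
The family $\F_1\cap\F_2$ is also a cone, because $x$ becomes isolated when $N$ and $M-x$ are deleted. The Mayer--Vietoris sequence and \eqref{del} give $h_i(\F)=h_i(\F_1)+h_i(\F_2)=0$, a contradiction.

So $M$ consists of terminals and a set $M'$ of marked vertices. There are no edges between these two kinds, so $M'$ is a module of $Q$. If $|M'|\geq2$, then Lemma~\ref{structure}(b), applied to $Q[M']$, gives distinct $u,v\in M'$ with $N_Q(u)\subset N[v]$. If $M'=\{u\}$, then $N_Q(u)=N\subset N[v]$ for any terminal $v\in M$. Both cases contradict Step 4. Hence $M'=\emptyset$.

\medskip
{\em Step 6: conclusion.} Choose $u,y\in Q$ as in Lemma~\ref{structure}(c).

Suppose first that $u$ is not simplicial in $Q$. Let $M$ be the module given by Lemma~\ref{structure}(a). By Step 5 we have $M\subset T$. Take distinct $a,b\in M$. If $N(M)$ contained a terminal $t$, then $x=a$ and $Y=\{b,t\}$ would contradict Step 2. So $N(M)\subset W$. In particular $u$ is optional, and it is unmarked because it has terminal neighbors in $G^*$. If $N(M)$ contained a vertex $z\neq u$, then $x=u$ and $Y=M+z$ would contradict Step 2. So $N(M)=\{u\}$. But then $u$ is marked, a contradiction.

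Hence $u$ is simplicial in $Q$. It is not marked by Step 4. By Step 2 with $Y=\{y\}$, it is a terminal. By Step 2 again, it has no terminal neighbor. So its neighbors are unmarked optional vertices. Any neighbor $x\neq y$ of $u$ would satisfy $N(x)\subset N[\{u,y\}]$, contrary to Step 2. Thus $N(u)=\{y\}$ and $\{u\}$ is a component of $G[T]$. Then $y$ is marked, which is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The ideal $\ini_<(J_{m,G})$ is squarefree \cite{R}, and passing to a squarefree initial ideal preserves the regularity \cite[Corollary 2.7]{CV}. This gives the first equality. The inequality is Proposition~\ref{lower}.

Let $G$ be HHDS-free. By Proposition~\ref{hochster}, there are $T,\pi,i$ with $h_i(G,T,\pi)\neq0$ and $\reg(S/J_{m,G})=i+\omega(\pi)$. Take a model $(U,D)$ with $|U|=i$. By (M1), the components of $H-D$ are the sets $C_B=B\cup U_B$ for $B\in\pi$, where the $U_B$ partition $U$. By (M2),
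\[
\min\{|C_B|,\ m+\kappa_H(C_B)\}\geq|U_B|+\min\{|B|,m\}.
\]
Summing over $B$ and using (M3), we get $\rho_m(G)\geq i+\omega(\pi)$.
\end{proof}

We now specialize to two rows. Let $\tau(H)$ be the number of cut vertices of $H$ plus the number of components of $H$ that contain an edge. An {\em asteroidal triple} consists of three vertices, any two of which are joined by a path that avoids the closed neighborhood of the third. Interval graphs and cographs have none.

\begin{Corollary}\label{two}
For every graph $G$, the number $\rho_2(G)$ is the maximum of $\tau(H)$ over the induced subgraphs $H$. If $G$ is HHDS-free, this maximum is $\reg(S/J_G)$. If, in addition, $G$ has no asteroidal triple, then $\reg(S/J_G)$ is the largest number of edges in an induced disjoint union of paths.
\end{Corollary}

\begin{proof}
For $m=2$, a component $C$ of $H-D$ contributes at most $\kappa_H(C)+1$, and an isolated vertex of $H$ contributes $0$. Each vertex of $D$ is a cut vertex that is not counted, and it adds one component. So the sum is at most $\tau(H)$. Equality holds for $D=\emptyset$, because a connected graph with an edge has at least two non-cut vertices. This proves the first statement, and the second follows from Theorem~\ref{main}.

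For a disjoint union of paths, $\tau$ is the number of edges. It remains to show that a connected graph $H$ without asteroidal triples has an induced path of length at least $\tau(H)$.

Suppose that $H$ has three cut vertices $v_1,v_2,v_3$, none of which separates the other two. For each $j$, choose a neighbor of $v_j$ in a component of $H-v_j$ not containing the other two. These neighbors form an asteroidal triple, a contradiction. So all cut vertices lie on one path of the block-cut tree. If there is a cut vertex, we can therefore find two vertices that are separated by every cut vertex, and a shortest path between them has length at least $\tau(H)$. If there is none, then $\tau(H)\leq1$ and the claim is clear.
\end{proof}

The formula of \cite{EZ} is a special case. Label a connected closed graph so that its maximal cliques are intervals \cite[Theorem 2.2]{EHH}. In an induced union of paths, consider two consecutive paths, the first ending with the edge $\{a,b\}$ and the second beginning with the edge $\{c,d\}$, where $a<b<c<d$. Join them by a shortest path $b<z_1<\dots<z_p<c$. Omit $b$ if $a$ is adjacent to $z_1$, and omit $c$ if $z_p$ is adjacent to $d$. This merges the two paths into one induced path without lowering the number of edges. So a single path attains the maximum in Corollary~\ref{two}.

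For $m=2$, the next statement is the conjecture of Matsuda and Murai, proved by Kiani and Saeedi Madani \cite{KS}. It needs no hypothesis on induced subgraphs.

\begin{Corollary}\label{top}
Let $G$ be a connected graph on $[n]$. Then $\reg(S/J_{m,G})=n-1$ if and only if $G$ has at most $m$ non-cut vertices.
\end{Corollary}

\begin{proof}
If $h_i(G,T,\pi)\neq0$, then $T\neq\emptyset$ and
\[
i+\omega(\pi)\leq|W|+|T|-|\pi|\leq n-1.
\]
Equality forces $\pi=\{T\}$, $|T|\leq m$ and $i=|W|$. Then $[W]$ is a cycle, so every vertex of $W$ separates $T$. Hence all non-cut vertices lie in $T$. For the converse, apply Proposition~\ref{lower} with $H=G$ and $D=\emptyset$.
\end{proof}

\begin{Example}\label{bridge}
Let $G$ consist of two copies of $K_{m+1}$ joined by an edge $\{a,b\}$. This graph is closed. The pair $H=G$, $D=\{a\}$ gives $2m-1$, and no pair gives more. Hence $\reg(S/J_{m,G})=2m-1$. The pairs with $D=\emptyset$ give at most $\max\{m+1,2m-2\}$, which is smaller for every $m\geq3$.
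\end{Example}

\begin{Example}\label{sharp}
Each of the following graphs contains only one of the four excluded types, and satisfies $\reg(S/J_G)>\rho_2(G)$. We use Proposition~\ref{hochster} and Corollary~\ref{two}. Let $\mathcal E$ be the family of subsets of $\{1,2,3,4\}$ that contain $\{1,3\}$ or $\{2,4\}$. The other subsets are the faces of a $4$-cycle, so $h_3(\mathcal E)=1$.

{\em House.} Let $G$ consist of triangles $\{s,1,2\}$ and $\{t,3,4\}$ and the edges $\{1,3\}$ and $\{2,4\}$. Its complement is bipartite, so $G$ is weakly closed. For $T=\{s,t\}$ and $\pi=\{T\}$ we get $\F=\mathcal E$, so $\reg(S/J_G)\geq4$. An induced subgraph is covered by two cliques. So it is either a disjoint union of two cliques, or connected with at most two cut vertices. Thus $\rho_2(G)\leq3$.

{\em Sun.} Let $G$ be the $4$-sun, which is chordal. For $T=\{w_1,\dots,w_4\}$ and $\pi=\{T\}$ we again get $\F\cong\mathcal E$, so $\reg(S/J_G)\geq4$. An induced subgraph has at most one component with an edge, and at most two cut vertices. Thus $\rho_2(G)\leq3$.

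{\em Hole.} Attach a triangle at each vertex of a $5$-cycle. Let $T$ consist of the ten new vertices, and let the parts of $\pi$ be the five edges of $G[T]$. Then $\F$ is the independence complex of the $5$-cycle, so $h_2(\F)=1$ and $\reg(S/J_G)\geq7$. In an induced subgraph, a component with $j\geq2$ vertices of the cycle contributes at most $j+1$ to $\tau$, and there is at most one such component. Every other component lies in a single triangle and contributes at most $1$. Thus $\rho_2(G)\leq6$.

{\em Domino.} Attach a leaf at each corner of the $2\times4$ grid. The resulting graph is chordal bipartite. Let $T$ be the set of leaves, and let $\pi=\{T\}$. The members of $\F$ consist of the four corners together with a member of a copy of $\mathcal E$. So $h_7(\F)=1$ and $\reg(S/J_G)\geq8$.

Let $H$ be an induced subgraph with $g$ grid vertices. If $g\geq7$, then $H$ has one component with an edge and at most six cut vertices. If $g\leq6$, then $\tau(H)\geq8$ would require two components all of whose grid vertices are cut vertices. Each of these contains at least two corners. So they are the two short sides with their leaves, and then $\tau(H)=6$. Thus $\rho_2(G)\leq7$.
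\end{Example}

\end{document}
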